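# A short proof that the $p$-Bergman kernel need not be real-analytic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhang proved that, on a bounded complete Reinhardt domain, a zero of the Bergman kernel prevents the $p$-Bergman kernel from being real-analytic for large even $p$. Their proof rests on a regularity theorem that uses a nonlinear reproducing formula, inequalities from the theory of the $p$-Laplacian, and the Demailly–Kollár semicontinuity theorem. We prove a sharper result in about a page from Pythagoras' theorem, Hölder's inequality and the identity theorem. Two supplements, neither needed for that proof, extend the result to all large real $p$ and give a short proof of the regularity theorem itself, in Lipschitz form for all $p\ge1$.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded domain and $1\le p<\infty$. Let $A^p(\Omega)$ be the space of holomorphic functions in $L^p(\Omega)$. The $p$-Bergman kernel is defined by
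$$
\frac1{K_p(w)}=\min\Big\{\int_\Omega|f|^p:\ f\in A^p(\Omega),\ f(w)=1\Big\}.
$$
A minimizer exists by Montel's theorem and Fatou's lemma. It is unique by strict convexity (for $p=1$, see also §4), and it is denoted by $m_p(\cdot,w)$. One sets $K_p(z,w)=m_p(z,w)K_p(w)$. We write $K(z,w)=K_2(z,w)$ for the classical Bergman kernel.

A complex-valued function $u$ is real-analytic if its real and imaginary parts are. In that case $\operatorname{ord}_a u$ is the least degree of a nonzero term in its Taylor series at $a$.

The first main theorem of Chen and Zhang is the following.

**Theorem A** ([CZ, Theorem 1.1]). *Let $\Omega$ be a bounded complete Reinhardt domain.*

1. *If $K$ has a zero, there is $k_0$ such that $K_{2k}$ is not real-analytic on $\Omega$ for any integer $k\ge k_0$.*
2. *Suppose that $K(\zeta_0,z_0)=0$ and $\operatorname{ord}_{z_0}K(\zeta_0,\cdot)=1$. Then $K_{2k}$ is not real-analytic on $\Omega$ for any integer $k>2$. Moreover, for every rational $p>2$, either $\operatorname{Re}m_p(\zeta_0,\cdot)$ or $\operatorname{Im}m_p(\zeta_0,\cdot)$ is not real-analytic on $\Omega$.*

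A domain is *balanced* if $\lambda\Omega\subset\Omega$ for all complex $\lambda$ with $|\lambda|\le1$. Complete Reinhardt domains are balanced. We prove:

**Theorem 1.** *Let $\Omega$ be a bounded balanced domain. Suppose that $K(\zeta_0,z_0)=0$, and let $d=\operatorname{ord}_{z_0}K(\zeta_0,\cdot)$.*

*(a) If $k\ge2$ is an integer and $K_{2k}$ is real-analytic on $\Omega$, then $k$ divides $d$.*

*(b) If $p>2$ is real and $m_p(\zeta_0,\cdot)$ is real-analytic on $\Omega$, then $2d/p$ is an integer.*

Here $1\le d<\infty$, since $K(\zeta_0,\zeta_0)>0$. Part 1 of Theorem A follows with $k_0=d+1$. Part 2 is the case $d=1$, now for all $k\ge2$ and all real $p>2$.

### Previous work

The only proof of Theorem A that I know is the original one. It shows that $K_{2k}=K_2$ near the origin, so that real-analyticity would force
$$
m_2(z,w)=m_{2k}(z,w)^k\quad\text{on }\Omega\times\Omega.
$$
It then compares orders of vanishing in the variable $w$.

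This comparison requires regularity of the minimizer with respect to $w$. Chen and Zhang prove Hölder continuity with exponent $1/2$ [CZ, Theorem 4.7] and obtain $k_0=2d+2$. The proof of that estimate uses:

- continuity of the minimizer in $w$ [CZ, Proposition 2.11];
- a nonlinear reproducing formula [CZ, Theorem 2.13];
- $p$-Laplacian inequalities [CZ, Proposition 4.3];
- the Demailly–Kollár theorem on complex singularity exponents [DK].

For $p>1$, the exponent was improved to $1-\varepsilon$ by Li [L] and to $1$ by Chen and Xiong [CX]. Inserting the latter result into the original argument would give $k_0=d+1$. For $p>2$, however, these proofs still rely on [DK], as does the generalization by Bao, Guan and Sun [BGS].

### What is new

The strategy of comparing $K_p$ with $K_2$ and extracting a $k$-th root is Chen and Zhang's. The main simplification is that **no regularity theory is needed**. The Hermitian symmetry of $K$ moves the given zero to the first variable, in which the minimizer is holomorphic by definition. All four ingredients listed above disappear. The remaining comparisons with $K_2$ follow from a single orthogonality identity, (1) below.

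Section 2 contains the entire proof of Theorem 1, and hence of Theorem A. It uses no result of [CZ]. Sections 3 and 4 prove two supplements.

**Theorem 2.** *If $\Omega$ is a bounded balanced domain and $K$ has a zero, then $K_p$ fails to be real-analytic on $\Omega$ for every sufficiently large real $p$.*

**Theorem 3.** *For every bounded domain $\Omega$ and every $1\le p<\infty$, the functions $m_p(z,w)$ and $K_p(z,w)$ are locally Lipschitz on $\Omega\times\Omega$.*

Theorem 3 contains the Hölder regularity theorem [CZ, Theorem 1.2]. For $p>1$ the statement is due to [CX], and only the proof is new. For $p=1$, the best results I know are Hölder continuity with exponent $1/(2n+4)$ [CZ], and a Lipschitz estimate away from the zeros of $m_1(\cdot,w)$ [CX, BGS]. The case $p=1$ of Theorem 3 answers the question on $\frac12$-Hölder continuity posed at the end of [CZ, §4].

## 2. Proof of Theorem 1

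We use the standard properties of the classical kernel. It reproduces $A^2(\Omega)$, is holomorphic in $(z,\bar w)$, satisfies $K(z,w)=\overline{K(w,z)}$, and is invariant under unitary maps that preserve $\Omega$.

Put
$$
g_w=\frac{K(\cdot,w)}{K(w,w)}.
$$
If $F\in A^2(\Omega)$ and $F(w)=1$, then $F-g_w$ vanishes at $w$ and is therefore orthogonal to $g_w$. Hence
$$
\|F\|_2^2=\|g_w\|_2^2+\|F-g_w\|_2^2. \tag{1}
$$
In particular, $K_2(w)=\|g_w\|_2^{-2}=K(w,w)$, which is real-analytic.

**Step 1. There is a ball $W$ about $0$ such that $|g_w-1|<1$ on $\Omega$ for all $w\in W$.**

We use a dilation identity, which [CZ] credits to S. R. Bell:
$$
K(\lambda z,w)=K(z,\bar\lambda w),\qquad |\lambda|\le1.
$$
It holds for $|\lambda|=1$ by rotation invariance. It extends to $|\lambda|\le1$ because both sides are holomorphic in $\lambda$. Taking $\lambda=0$ shows that $K(\cdot,0)$ is constant.

Fix $0<r<1$ with $r\overline\Omega\subset\Omega$. Since $r\overline\Omega$ is compact,
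$$
g_w(z)=\frac{K(rz,w/r)}{K(w,w)}\longrightarrow\frac{K(rz,0)}{K(0,0)}=1\qquad(w\to0),
$$
uniformly for $z\in\Omega$.

**Step 2. For $p>2$ and $w\in W$, with principal powers,**
$$
m_p(\cdot,w)=g_w^{2/p},\qquad K_p(w)=K_2(w). \tag{2}
$$

Write $g=g_w$ and $f=m_p(\cdot,w)$. The function $g^{2/p}$ is holomorphic and equals $1$ at $w$, so $\int|f|^p\le\int|g|^2$ by minimality. The function $F=fg^{1-2/p}$ also equals $1$ at $w$, and Hölder's inequality gives
$$
\int_\Omega|F|^2\le\Big(\int_\Omega|f|^p\Big)^{2/p}\Big(\int_\Omega|g|^2\Big)^{1-2/p}\le\int_\Omega|g|^2.
$$
By (1), $F=g$. Thus $f=g^{2/p}$ and $\int|f|^p=\int|g|^2$, which is (2).

**Proof of (a).** If $K_{2k}$ is real-analytic, then (2) and the identity theorem give $K_{2k}=K_2$ on $\Omega$. Let $f=m_{2k}(\cdot,\zeta_0)$. Then $f^k(\zeta_0)=1$ and
$$
\|f^k\|_2^2=\frac1{K_{2k}(\zeta_0)}=\frac1{K_2(\zeta_0)}=\|g_{\zeta_0}\|_2^2.
$$
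By (1) and Hermitian symmetry,
$$
f^k=g_{\zeta_0}=\frac{\overline{K(\zeta_0,\cdot)}}{K(\zeta_0,\zeta_0)}.
$$
Since $f$ is holomorphic, comparing orders at $z_0$ gives $k\operatorname{ord}_{z_0}f=d$. ∎

**Proof of (b).** Put
$$
u(w)=m_p(\zeta_0,w),\qquad v(w)=g_w(\zeta_0)=\frac{K(\zeta_0,w)}{K(w,w)}.
$$
Both functions are real-analytic, and $\operatorname{ord}_{z_0}v=d$. The order $\ell=\operatorname{ord}_{z_0}u$ is finite because $u(\zeta_0)=1$.

Let $E=\sum_{j=1}^{2n}x_j\,\partial/\partial x_j$, where the $x_j$ are the real coordinates of $w-z_0$. By (2), $u=v^{2/p}$ on $W$. Therefore
$$
p\,v\,Eu=2\,u\,Ev
$$
on $W$, and hence on $\Omega$ by the identity theorem.

Let $u_\ell$ and $v_d$ be the lowest homogeneous Taylor terms of $u$ and $v$ at $z_0$. The operator $E$ multiplies a homogeneous polynomial by its degree. Comparing terms of degree $\ell+d$ therefore gives $p\ell\,u_\ell v_d=2d\,u_\ell v_d$. Thus $2d/p=\ell$. ∎

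This completes the proof of Theorems 1 and A.

**Example.** For $\alpha>2$, the Bergman kernel of $\{|z_1|+|z_2|^{2/\alpha}<1\}$ has a zero of order one. This is checked in [CZ, §3] from a formula of Boas, Fu and Straube [BFS]. So none of $K_4,K_6,K_8,\dots$ is real-analytic on these domains.

## 3. All large real exponents

By (2), real-analyticity of $K_p$ for some $p>2$ on a bounded balanced domain forces $K_p\equiv K_2$. Theorem 2 therefore follows from the next statement.

**Proposition.** *Let $\Omega$ be any bounded domain. If $g_w$ has a zero, then $K_p(w)<K_2(w)$ for all sufficiently large real $p$.*

*Proof.* Otherwise there are $p_j\to\infty$ such that the functions $f_j=m_{p_j}(\cdot,w)$ satisfy
$$
\int_\Omega|f_j|^{p_j}\le\|g_w\|_2^2.
$$
By the submean inequality, $|f_j|^{p_j}\le C_S$ on each compact set $S\subset\Omega$, with $C_S$ independent of $j$. So $(f_j)$ is a normal family. Each of its subsequential limits has modulus at most $1$ and equals $1$ at $w$. By the maximum principle, $f_j\to1$ locally uniformly.

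On each relatively compact subdomain, the principal power $F_j=f_j^{p_j/2}$ is therefore defined and zero-free for large $j$, and $|F_j|^2=|f_j|^{p_j}$. By Montel's theorem, a diagonal subsequence converges locally uniformly to a holomorphic function $F$ on $\Omega$ with $F(w)=1$.

By Hurwitz's theorem, $F$ is zero-free. By Fatou's lemma, $\|F\|_2\le\|g_w\|_2$, so $F=g_w$ by (1). This contradicts the assumption that $g_w$ has a zero. ∎

## 4. Lipschitz dependence of the minimizer

This section is independent of the previous two. It treats all $p\ge1$ at once and uses neither the reproducing formula nor [DK].

The idea of controlling a quotient of minimizers by its imaginary part comes from the case $p=1$ in [CZ]. The absorption at the end of the lemma follows [L] and [CX]. We obtain the required estimate directly from the triangle inequality, and we cross the zero set by the maximum principle.

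Fix a bounded domain $\Omega$ and $p\ge1$. Put
$$
M(w)=K_p(w)^{1/p}=\sup\{|h(w)|:h\in A^p(\Omega),\ \|h\|_p\le1\},\qquad e_w=M(w)\,m_p(\cdot,w).
$$
Then $\|e_w\|_p=1$ and $e_w(w)=M(w)\ge|\Omega|^{-1/p}$. By the submean inequality and Cauchy's estimates, the functions in the unit ball of $A^p(\Omega)$ are uniformly bounded and uniformly Lipschitz on each compact set. In particular, $M$ is locally Lipschitz.

We also use an elementary fact. If $L$ is a compact subset of a domain $V$, then
$$
|H(z)-H(w)|\le C_{L,V}\|\operatorname{Im}H\|_{L^2(V)}\qquad(z,w\in L) \tag{3}
$$
for every holomorphic $H$ on $V$. Indeed, any two points of $L$ can be joined by a path of bounded length in a fixed compact subset of $V$. On that subset, the interior gradient estimate for harmonic functions bounds $|\nabla\operatorname{Re}H|=|\nabla\operatorname{Im}H|$ by a constant times $\|\operatorname{Im}H\|_{L^2(V)}$.

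**Lemma.** *Let $V\Subset\Omega$ be a domain, $L\subset V$ a compact set, $B$ a closed ball in the interior of $L$, and $c>0$. There is a constant $C$ such that*
$$
\sup_L|e_w-e_{w'}|\le C|w-w'|
$$
*whenever $w,w'\in B$ and $|e_w|\ge c$ on $V$.*

*Proof.* Implicit constants depend only on $p,\Omega,V,L,B,c$. Put
$$
f=e_w,\quad g=e_{w'},\quad h=f-g,\quad A=\sup_L|h|,\quad t=|w-w'|,
$$
and let $\delta=2-\|f+g\|_p\in[0,2]$.

Evaluating the inequality $\operatorname{Re}(f+g)\le(2-\delta)M$ at $w$ and at $w'$ gives
$$
\delta M(w)\le\operatorname{Re}h(w),\qquad \delta M(w')\le-\operatorname{Re}h(w').
$$
Adding these and applying Cauchy's estimates on $B$, we obtain
$$
\delta\lesssim|h(w)-h(w')|\lesssim tA. \tag{4}
$$

Let $s=|f|+|g|$ and $\sigma=|f+g|$. On $\Omega$ we have $s^p-\sigma^p\ge s^{p-1}(s-\sigma)\ge0$. On $V$ we have $c\le|f|\le s\lesssim1$, so there
$$
\begin{aligned}
\big(\operatorname{Im}(\bar fg)\big)^2
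&\le2|fg|\big(|fg|-\operatorname{Re}(\bar fg)\big)\\
&=|fg|(s^2-\sigma^2)\lesssim s-\sigma\lesssim s^p-\sigma^p.
\end{aligned}
$$
Now $\operatorname{Im}(h/f)=-\operatorname{Im}(\bar fg)/|f|^2$ and $\|s\|_p\le2$. Hence
$$
\int_V\big(\operatorname{Im}(h/f)\big)^2\lesssim\int_\Omega(s^p-\sigma^p)\le2^p-(2-\delta)^p\lesssim\delta. \tag{5}
$$

Finally,
$$
|h(w)|\le|M(w)-M(w')|+|g(w')-g(w)|\lesssim t.
$$
Apply (3) to $H=h/f$ and use (4) and (5). This gives $A\lesssim t+\sqrt{tA}$, and hence $A\lesssim t$. ∎

The proof works for any choice of minimizers. With $w=w'$ it therefore also proves their uniqueness, including for $p=1$.

**Proof of Theorem 3.** Fix $a,b\in\Omega$ and let $Z=\{e_b=0\}$. The open set $\Omega\setminus Z$ is connected and contains $b$.

Choose a complex line through $a$ on which $e_b$ does not vanish identically near $a$. This gives a vector $\xi$ such that the disc $\{a+\lambda\xi:|\lambda|\le1\}$ lies in $\Omega$ and its boundary circle misses $Z$. The same holds for the discs $\{z+\lambda\xi:|\lambda|\le1\}$ with $z$ in a small compact neighbourhood $N$ of $a$.

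Let $L$ be the union of their boundary circles and a closed ball about $b$ contained in $\Omega\setminus Z$. By the maximum principle on these discs,
$$
\sup_N|h|\le\sup_L|h|\quad\text{for every holomorphic }h\text{ on }\Omega. \tag{6}
$$
Choose a smaller closed ball $B$ about $b$, and a domain $V$ with $L\subset V\Subset\Omega\setminus Z$.

The lemma with $w=b$, together with (6), shows that $e_{w'}\to e_b$ uniformly on $N$ as $w'\to b$. Since $a$ was arbitrary, the convergence is locally uniform on $\Omega$, and thus uniform on $V$. After shrinking $B$, there is therefore $c>0$ such that $|e_w|\ge c$ on $V$ for all $w\in B$. A second application of the lemma and (6) gives
$$
|e_w(z)-e_{w'}(z)|\le C|w-w'|\qquad(z\in N,\ w,w'\in B).
$$

The functions $e_w$ are also uniformly Lipschitz on $N$, so $(z,w)\mapsto e_w(z)$ is Lipschitz near $(a,b)$. The same then holds for $m_p(z,w)=e_w(z)/M(w)$ and for $K_p(z,w)=M(w)^{p-1}e_w(z)$. ∎
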